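\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bbm}{\begin{bmatrix}}
\newcommand{\ebm}{\end{bmatrix}}

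\title{Data-driven control from two sources of information:\\
\Large a matrix S-lemma with two constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The S-lemma of Yakubovich \cite{Yak} states that one quadratic inequality implies another precisely when a scalar multiplier certifies the implication. What happens when a second hypothesis is added has been a central question ever since. For vector variables it is well understood. Scalar multipliers remain lossless over the complex numbers \cite{FY} and, under a definiteness condition, over the reals \cite{Pol}. Moreover, a quadratic function can be minimized over the intersection of two ellipsoids in polynomial time \cite{Bie}.

The matrix S-lemma \cite{WCM,WCET} extends Yakubovich's result to matrix variables, and it underlies much of data-driven control. The systems that explain a noisy data set form the solution set of a quadratic matrix inequality (QMI). The lemma then converts a requirement on all these systems into an equivalent linear matrix inequality (LMI). In \cite{WCRT}, van Waarde, Camlibel, Rapisarda and Trentelman combined it with a dualization lemma, which passes between a QMI in a matrix and a QMI in its transpose. This gave an exact data-based test for dissipativity. The same idea has since been developed for several other descriptions of the noise \cite{KS,HCW}.

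This paper deals with the case in which the unknown matrix satisfies \emph{two} QMIs. That case arises as soon as two experiments come with their own noise bounds, or one experiment is combined with prior knowledge. The problem is to determine which QMIs hold on the intersection of the two solution sets, and whether this can be tested efficiently without a substantial loss.

The standard treatment of several QMIs assigns a scalar multiplier to each of them \cite{BSA,BDT}. The resulting condition is only sufficient. Stronger certificates with matrix multipliers are available for arbitrary LMI constraints \cite{BN,HKM}, but their general guarantees deteriorate with the size of the matrices. Dimension-free guarantees are known when the uncertainty consists of independent blocks \cite{BN,BNR}, which an intersection does not. To our knowledge, no multiplier test with a bounded loss has been established for two general QMIs. The closest earlier result comes from interpolation theory. Ameur \cite{Ame} determined when a given vector is mapped to another by an operator that is contractive for two pairs of Hilbert norms. In our language, this concerns a single vector and two QMIs that are both centered at the origin.

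Our approach is to use the dualization of \cite{WCRT} as a source of new inequalities. For one QMI, dualizing twice returns the original inequality. For two QMIs, we dualize both, take a convex combination, and dualize back. The outcome is in general not a combination of the original inequalities, and we show that the family obtained in this way is complete.

The paper makes four contributions. First, we prove that this one-parameter family describes exactly how the matrices in the intersection can act on any given set of vectors. This yields a necessary and sufficient condition for an implication with two QMIs as hypotheses. Second, we turn the family into a small LMI, and show that this LMI is lossless when the uncertain matrix is allowed to be a linear operator on signals. Third, we prove that for constant matrices and concave conclusions the LMI loses at most a factor $8.32$, in every dimension. In contrast, the loss of the standard test is unbounded already for systems with three states. Finally, we show that a result of this form is the most one can expect. Under standard complexity assumptions, no efficient test is exact for two QMIs, and no efficient test has a bounded loss for three.

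\subsection*{Notation}

The real symmetric $d\times d$ matrices are denoted by $\Sym^d$, and inequalities between them are in the semidefinite sense. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm and $\one$ for the vector of ones. The triple $\In(\Psi)$ lists the numbers of negative, zero and positive eigenvalues of $\Psi$. The restriction of the quadratic form of $\Psi$ to a subspace $\cV$ is $\Psi|_\cV$. We call $\cV$ \emph{positive} (\emph{negative}) for $\Psi$ if $\Psi|_\cV$ is positive (negative) definite.

\section{Matrix ellipsoids and dualization}

Partition $N\in\Sym^{q+r}$ into blocks $N_{ij}$ with $N_{11}\in\Sym^q$. For $Z\in\R^{r\times q}$ put
\[
N[Z]:=\bbm I\\Z\ebm^\top N\bbm I\\Z\ebm,\qquad \cG(Z):=\im\bbm I\\Z\ebm .
\]
Let $\cE$ be the set of all $N$ such that $N_{22}<0$ and $N[Z]>0$ for some $Z$. Equivalently, the subspace $\cV_0:=\{0\}\times\R^r$ is negative for $N$ and some graph $\cG(Z)$ is positive for $N$. In particular, $\In(N)=(r,0,q)$. Completion of squares gives
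\[
N[Z]=Q-(Z-\hat Z)^\top G(Z-\hat Z),
\]
where $G=-N_{22}>0$, $\hat Z=G^{-1}N_{21}$ and $Q=N[\hat Z]>0$. For $\rho\geq0$ we define
\begin{equation}\label{e:ball}
\cB(N):=\{\Delta \mid \|G^{1/2}\Delta Q^{-1/2}\|\leq1\},\qquad \cZ_\rho(N):=\hat Z+\rho\,\cB(N).
\end{equation}
The \emph{matrix ellipsoid} $\cZ(N):=\cZ_1(N)$ is the solution set of $N[Z]\geq0$, and $\cZ_\rho(N)$ is its dilation about the center $\hat Z$. For a single ellipsoid we have the following result \cite[Thm.~4.10]{WCET}.

\begin{proposition}[Matrix S-lemma]\label{p:S}
Let $N\in\cE$ and $M\in\Sym^{q+r}$. Then $M[Z]>0$ for all $Z\in\cZ(N)$ if and only if $M-\alpha N>0$ for some $\alpha\geq0$.
\end{proposition}

We also need the dualization lemma, see \cite{SW,WCRT}. We state it for subspaces of any dimension.

\begin{proposition}[Dualization]\label{p:dual}
Suppose that $\Psi\in\Sym^d$ and $\Psi|_\cV$ are nonsingular. Then
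\[
\In(\Psi|_\cV)+\In(\Psi^{-1}|_{\cV^\perp})=\In(\Psi).
\]
In particular, let $\In(\Psi)=(r,0,q)$. If $\cV$ has dimension $q$ and is positive for $\Psi$, then $\cV^\perp$ is negative for $\Psi^{-1}$. If $\cV$ has dimension $r$ and is negative for $\Psi$, then $\cV^\perp$ is positive for $\Psi^{-1}$.
\end{proposition}

\begin{proof}
The subspace $\cU=\Psi^{-1}\cV^\perp$ is the $\Psi$-orthogonal complement of $\cV$. Since $\Psi|_\cV$ is nonsingular, $\R^d=\cV\oplus\cU$, and so $\In(\Psi)=\In(\Psi|_\cV)+\In(\Psi|_\cU)$. The map $w\mapsto\Psi w$ carries $\Psi|_\cU$ to $\Psi^{-1}|_{\cV^\perp}$.
\end{proof}

\section{Problem formulation}

Consider the system
\[
x(t+1)=A_sx(t)+B_su(t)+w(t),
\]
with $n$ states and $m\geq0$ inputs, where $A_s$, $B_s$ and the noise $w$ are unknown. Two experiments $j=1,2$ are available. Each consists of finitely many measured transitions, whose states, inputs and successor states form the columns of $X_j$, $U_j$ and $X_j^+$. The noise matrix $W_j$ of experiment $j$ obeys a known bound $W_jW_j^\top\leq\Phi_j$.

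For $\rho\geq1$, let $\Sigma(\rho)$ be the set of all $(A,B)$ such that
\[
(X_j^+-AX_j-BU_j)(X_j^+-AX_j-BU_j)^\top\leq\rho^2\Phi_j,\qquad j=1,2 .
\]
Thus $\Sigma(1)$ consists of the systems that explain both experiments, and $\Sigma(\rho)$ is the corresponding set for noise that is $\rho$ times as large.

\begin{definition}
The data are \emph{informative for quadratic stabilization at level $\rho$} if there exist $K$ and $P>0$ such that $P-(A+BK)P(A+BK)^\top>0$ for all $(A,B)\in\Sigma(\rho)$.
\end{definition}

Put $Z=\bbm A&B\ebm^\top$, $q=n$, $r=n+m$, and
\begin{equation}\label{e:data}
N_j=\bbm\Phi_j&0&0\\0&0&0\\0&0&0\ebm-\bbm X_j^+\\-X_j\\-U_j\ebm\bbm X_j^+\\-X_j\\-U_j\ebm^\top,\qquad
M=\diag\Big(P,\,-\bbm I\\K\ebm P\bbm I\\K\ebm^\top\Big).
\end{equation}
Then $\Sigma(1)$ is described by $N_1[Z]\geq0$ and $N_2[Z]\geq0$, and the Lyapunov inequality reads $M[Z]>0$.

We study this implication for general $M,N_1,N_2\in\Sym^{q+r}$ under two standing assumptions:
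\begin{itemize}
\item[(A1)] $N_1,N_2\in\cE$.
\item[(A2)] There is a matrix $Z_0$ with $N_1[Z_0]>0$ and $N_2[Z_0]>0$.
\end{itemize}
For the matrices \eqref{e:data}, both hold if each $\bbm X_j^\top&U_j^\top\ebm$ has full column rank and the true noise satisfies its bounds strictly. An eigenvalue test for (A2) is given in the sidebar ``When do two matrix ellipsoids overlap?''.

We write $\hat Z_j,G_j,Q_j$ for the parameters of $N_j$, and
\[
\cS_\rho:=\cZ_\rho(N_1)\cap\cZ_\rho(N_2),\qquad \cS:=\cS_1 .
\]
The question is when
\begin{equation}\label{e:goal}
M[Z]>0\quad\text{for all }Z\in\cS .
\end{equation}
The \emph{standard test} asks for $\alpha_1,\alpha_2\geq0$ such that $M-\alpha_1N_1-\alpha_2N_2>0$. The following example shows that it can underestimate the admissible noise level by an arbitrary factor.

\begin{example}\label{ex}
Take $n=3$, $m=0$, $0<c<1$ and $t\geq2/c^2$. Let $D=\diag(t,1,1/t)$, and let $R$ be the permutation matrix with $Re_1=e_2$, $Re_2=e_3$ and $Re_3=e_1$. Consider the data
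\[
X_1=RD,\quad \Phi_1=c^2D^2,\qquad X_2=RD^{-1},\quad\Phi_2=c^2D^{-2},\qquad X_1^+=X_2^+=0 .
\]
Then $N_1=\diag(c^2D^2,-RD^2R^\top)$ and $N_2=\diag(c^2D^{-2},-RD^{-2}R^\top)$.

If $A\in\Sigma(\rho)$, then $F=R^\top A^\top$ satisfies $\|DFD^{-1}\|\leq c\rho$ and $\|D^{-1}FD\|\leq c\rho$. Every entry of $F$ is therefore at most $c\rho$ in modulus, and $\|A\|\leq3c\rho$. So the data are informative at all levels $\rho<1/(3c)$, with $P=I$.

Now suppose that the standard test succeeds at level $1$ with $M=\diag(P,-P)$ for some $P>0$. Then $y^\top Py<x^\top Px$ for each nonzero $w=(x,y)$ with $w^\top N_1w\geq0$ and $w^\top N_2w\geq0$. The vectors $(e_3,ce_1)$ and $(e_1+e_3,cte_3)$ are of this kind. With $p_i=(e_i^\top Pe_i)^{1/2}$ we obtain $cp_1<p_3$ and $ctp_3<p_1+p_3$. Hence $ct<1+1/c$, which contradicts the choice of $t$. So the standard test fails, however small $c$ is.
\end{example}

\section{Main results}

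\subsection{An exact condition}

For $\lambda\in[0,1]$ define
\begin{equation}\label{e:family}
W(\lambda):=(1-\lambda)N_1^{-1}+\lambda N_2^{-1},\qquad N(\lambda):=W(\lambda)^{-1}.
\end{equation}
Note that $N(0)=N_1$ and $N(1)=N_2$. We first check that the intermediate matrices exist and give valid inequalities.

\begin{lemma}\label{l:valid}
For all $\lambda\in[0,1]$, the matrix $W(\lambda)$ is nonsingular, $N(\lambda)\in\cE$, $N(\lambda)[Z_0]>0$, and $\cS\subseteq\cZ(N(\lambda))$.
\end{lemma}

\begin{proof}
Let $Z$ satisfy $N_1[Z]>0$ and $N_2[Z]>0$. By Proposition~\ref{p:dual}, the $q$-dimensional subspace $\cV_0^\perp$ is positive and the $r$-dimensional subspace $\cG(Z)^\perp$ is negative for both $N_1^{-1}$ and $N_2^{-1}$. The same is then true for $W(\lambda)$, so that $\In(W(\lambda))=(r,0,q)$. Applying Proposition~\ref{p:dual} to $W(\lambda)$, we find that $\cV_0$ is negative and $\cG(Z)$ is positive for $N(\lambda)$. The choice $Z=Z_0$ gives the first three claims.

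If $Z\in\cS$ and $0<\varepsilon\leq1$, then $(1-\varepsilon)Z+\varepsilon Z_0$ satisfies both QMIs strictly, by concavity of $N_j[\cdot]$. It therefore belongs to $\cZ(N(\lambda))$, and the last claim follows as $\varepsilon\to0$.
\end{proof}

Our first theorem shows that the family \eqref{e:family} misses nothing.

\begin{theorem}\label{t:exact}
Let $X\in\R^{q\times k}$ and $Y\in\R^{r\times k}$. There exists $Z\in\cS$ with $ZX=Y$ if and only if
\begin{equation}\label{e:pick}
\bbm X\\Y\ebm^\top N(\lambda)\bbm X\\Y\ebm\geq0\quad\text{for all }\lambda\in[0,1].
\end{equation}
\end{theorem}

For $N_1=N_2$ this is essentially Douglas's factorization lemma \cite{Dou}, the fact that allows one to deduce Proposition~\ref{p:S} from the classical S-lemma. For $k=1$ and $\hat Z_1=\hat Z_2=0$ it is the finite-dimensional case of Ameur's theorem \cite{Ame}. The proof below uses only dualization and Lemma~\ref{l:common}, which is proved in the sidebar ``A common positive subspace''.

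\begin{proof}
The ``only if'' part follows from Lemma~\ref{l:valid}, since the matrix in \eqref{e:pick} equals $X^\top N(\lambda)[Z]X$.

For the ``if'' part, note that $X\xi=0$ implies $Y\xi=0$, by \eqref{e:pick} and the fact that $\cV_0$ is negative for $N_1$. If $X=0$ we can take $Z=Z_0$. Otherwise we may discard columns and assume that $X$ has full column rank.

Suppose first that \eqref{e:pick} is strict for all $\lambda$. Then the $k$-dimensional subspace $\cV=\im\bbm X^\top&Y^\top\ebm^\top$ is positive for every $N(\lambda)$. Proposition~\ref{p:dual} gives
\[
\In\big(W(\lambda)|_{\cV^\perp}\big)=(r,0,q-k)\quad\text{for all }\lambda\in[0,1].
\]
As $W(\lambda)$ is affine in $\lambda$, Lemma~\ref{l:common} applies to the forms $-N_1^{-1}|_{\cV^\perp}$ and $-N_2^{-1}|_{\cV^\perp}$. It provides an $r$-dimensional subspace $\cU\subseteq\cV^\perp$ that is negative for both $N_1^{-1}$ and $N_2^{-1}$.

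We now dualize back. The subspace $\cU^\perp$ has dimension $q$, contains $\cV$, and is positive for $N_1$ and $N_2$. It meets the negative subspace $\cV_0$ only in zero, so $\cU^\perp=\cG(Z)$ for some $Z$. Positivity means that $Z\in\cS$, and the inclusion $\cV\subseteq\cG(Z)$ means that $ZX=Y$.

In the general case, put $Y_\varepsilon=(1-\varepsilon)Y+\varepsilon Z_0X$ for $0<\varepsilon\leq1$. The matrix in \eqref{e:pick} is concave in $Y$ because $N(\lambda)\in\cE$. At $Y_\varepsilon$ it is therefore at least $\varepsilon X^\top N(\lambda)[Z_0]X>0$. By the strict case, $Z_\varepsilon X=Y_\varepsilon$ for some $Z_\varepsilon\in\cS$. Since $\cS$ is compact, a subsequence converges as $\varepsilon\to0$, and its limit has the required properties.
\end{proof}

Taking $k=1$ removes the matrix variable from \eqref{e:goal}.

\begin{corollary}\label{c:exact}
Statement \eqref{e:goal} holds if and only if $w^\top Mw>0$ for every nonzero $w\in\R^{q+r}$ that satisfies $w^\top N(\lambda)w\geq0$ for all $\lambda\in[0,1]$.
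\end{corollary}

The standard test uses only the two end points of this family. In Example~\ref{ex}, the vector $(e_1+e_3,cte_3)$ satisfies the inequalities at $\lambda=0$ and $\lambda=1$, but it is not of the form $(x,Zx)$ with $Z\in\cS$.

\subsection{An LMI test}

Let $\cK$ be the cone of all finite sums $\sum_i\alpha_iN(\lambda_i)$ with $\alpha_i\geq0$ and $\lambda_i\in[0,1]$. We propose the test
\begin{equation}\label{e:LMI}\tag{LMI}
M-\Pi>0\quad\text{for some }\Pi\in\cK .
\end{equation}
By Lemma~\ref{l:valid} it implies \eqref{e:goal}, and it succeeds whenever the standard test does. When both centers are zero, the diagonal blocks of $N(\lambda)$ are weighted harmonic means. The cone $\cK$ is then the one generated by the operator means of Kubo and Ando \cite{KA}, which also appear in Donoghue's work on quadratic interpolation \cite{Don}.

Although $\cK$ has infinitely many generators, it has a short description. Put $d=q+r$ and $\ell=\lceil d/2\rceil$. The adjugate of $W(\lambda)$ is a polynomial of degree at most $d-1\leq 2\ell-1$, so we can define $H_0,\dots,H_{2\ell-1}\in\Sym^d$ by
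\[
(-1)^r\adj W(\lambda)=\sum_{i=0}^{2\ell-1}\lambda^iH_i .
\]

\begin{lemma}\label{l:moment}
The cone $\cK$ consists of the matrices $\sum_{i=0}^{2\ell-1}\mu_iH_i$, where the real numbers $\mu_i$ satisfy
\begin{equation}\label{e:hankel}
\big(\mu_{i+j+1}\big)_{i,j=0}^{\ell-1}\geq0\qquad\text{and}\qquad\big(\mu_{i+j}-\mu_{i+j+1}\big)_{i,j=0}^{\ell-1}\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $W(\lambda)$ has $r$ negative eigenvalues, $\sum_i\lambda^iH_i=|\det W(\lambda)|\,N(\lambda)$ is a positive multiple of $N(\lambda)$. By the solution of the truncated Hausdorff moment problem \cite[Ch.~III]{KN}, the conditions \eqref{e:hankel} hold if and only if $(\mu_0,\dots,\mu_{2\ell-1})$ is a finite nonnegative combination of vectors $(1,\lambda,\dots,\lambda^{2\ell-1})$ with $\lambda\in[0,1]$.
\end{proof}

Thus \eqref{e:LMI} is a semidefinite program in at most $q+r+1$ scalar unknowns.

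\medskip\noindent\textbf{Example~\ref{ex} (continued).} Put $\beta=t^2+t^{-2}$. Then $D^2+D^{-2}=\diag(\beta,2,\beta)$, and the harmonic mean of $D^2$ and $D^{-2}$ is $\diag(2/\beta,1,2/\beta)$. It follows that
\[
N_1+N_2+\beta N(\tfrac12)=(\beta+2)\diag(c^2I,-I).
\]
So $\alpha\diag(c^2I,-I)\in\cK$ for all $\alpha\geq0$. Choosing $1<\alpha<1/c^2$, we see that \eqref{e:LMI} holds with $P=I$ for every $c<1$.

\medskip
The next theorem identifies exactly what \eqref{e:LMI} certifies. For $s\geq1$ let
\[
\cS^{(s)}:=\cZ(N_1\otimes I_s)\cap\cZ(N_2\otimes I_s).
\]
Its elements are the linear operators on signals of length $s$, possibly time-varying and noncausal, that satisfy both quadratic constraints summed over time.

\begin{theorem}\label{t:lift}
For any $M\in\Sym^{q+r}$ the following statements are equivalent.
\begin{itemize}
\item[(a)] \eqref{e:LMI} is feasible.
\item[(b)] $(M\otimes I_s)[\bm Z]>0$ for all $s\geq1$ and all $\bm Z\in\cS^{(s)}$.
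\item[(c)] $(M\otimes I_d)[\bm Z]>0$ for all $\bm Z\in\cS^{(d)}$.
\end{itemize}
\end{theorem}

In particular, no certificate that remains valid for operator-valued uncertainty is stronger than \eqref{e:LMI}. This includes the matricial relaxation of \cite{BN,HKM}, which uses far more variables.

\begin{proof}
The pair $N_1\otimes I_s$, $N_2\otimes I_s$ satisfies (A1) and (A2), and its family \eqref{e:family} is $N(\lambda)\otimes I_s$. Hence (a) implies (b) by Lemma~\ref{l:valid}. Clearly (b) implies (c).

Suppose that (a) fails. Then the convex set $M-\cK$ does not meet the open cone of positive definite matrices. By separation there is a nonzero $\Omega\geq0$ with $\tr\Omega(M-\Pi)\leq0$ for all $\Pi\in\cK$. Since $\cK$ is a cone,
\[
\tr\Omega M\leq0\qquad\text{and}\qquad\tr\Omega N(\lambda)\geq0\quad\text{for all }\lambda\in[0,1].
\]
Write $\Omega$ as the Gram matrix of $d$ vectors in $\R^d$, and stack these vectors into $\bm w=(\bm x,\bm y)\in\R^{qd}\times\R^{rd}$. Then $\bm w^\top(\Psi\otimes I_d)\bm w=\tr\Omega\Psi$ for every $\Psi\in\Sym^d$. By Theorem~\ref{t:exact}, $\bm y=\bm Z\bm x$ for some $\bm Z\in\cS^{(d)}$. We have $\bm x\neq0$ because $\bm w\neq0$, and $\bm x^\top(M\otimes I_d)[\bm Z]\,\bm x=\tr\Omega M\leq0$. So (c) fails.
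\end{proof}

\subsection{A converse for constant matrices}

We return to constant matrices $Z$. We assume that $M_{22}\leq0$, which says that $M[Z]$ is concave in $Z$ and is satisfied in \eqref{e:data}. Define
\[
\kappa:=\frac{\pi}{4-\pi}<3.66 .
\]

\begin{theorem}[Matrix S-lemma with two constraints]\label{t:tight}
Let $M_{22}\leq0$. Let $\theta\in[0,1]$ be such that $\cS_\theta$ is nonempty, and put $\rho=\theta+(1+\theta)\kappa$. Then
\[
M[Z]>0\ \text{ on }\cS_\rho\quad\Longrightarrow\quad\text{\eqref{e:LMI} is feasible}\quad\Longrightarrow\quad M[Z]>0\ \text{ on }\cS .
\]
\end{theorem}

The choice $\theta=1$ is always allowed and gives $\rho=(4+\pi)/(4-\pi)<8.32$. If the two ellipsoids have the same center, then $\theta=0$ gives $\rho=\kappa$. Neither constant depends on the dimensions or on the conditioning of the data.

We prove the theorem by rounding the operator from Theorem~\ref{t:lift} to a constant matrix. Gaussian rounding is the method of \cite{BN}, and the way the remainder term is handled goes back to proofs of Grothendieck's inequality \cite{Rie,AN}. What makes these methods applicable is that \emph{two} positive definite matrices can always be diagonalized together. We isolate the consequence in a lemma, in which $\cB^{(s)}:=\cB(N_1\otimes I_s)\cap\cB(N_2\otimes I_s)$ and $\cB:=\cB^{(1)}$.

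\begin{lemma}\label{l:compress}
Suppose that $G_1,G_2,Q_1,Q_2$ are diagonal. Let $\bm\Delta\in\cB^{(s)}$ have $s\times s$ blocks $\bm\Delta_{ij}$, and let $a_1,\dots,a_r,b_1,\dots,b_q\in\R^s$ be unit vectors. Then the matrix with entries $a_i^\top\bm\Delta_{ij}b_j$ belongs to $\cB$. In particular, if $\Delta\in\cB$, then so does the matrix with entries $\Delta_{ij}\,a_i^\top b_j$.
\end{lemma}

\begin{proof}
The block diagonal matrices $V_a=\diag(a_1,\dots,a_r)$ and $V_b=\diag(b_1,\dots,b_q)$ are isometries, and the matrix in question is $V_a^\top\bm\Delta V_b$. Since the weights are diagonal, for $\iota=1,2$ we have
\[
G_\iota^{1/2}V_a^\top\bm\Delta V_bQ_\iota^{-1/2}=V_a^\top(G_\iota^{1/2}\otimes I_s)\,\bm\Delta\,(Q_\iota^{-1/2}\otimes I_s)V_b .
\]
The right-hand side has norm at most one. For the last claim take $\bm\Delta=\Delta\otimes I_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tight}]
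The second implication has already been noted. For the first, we begin with a change of coordinates. Applying a congruence $\diag(S,T)$ to $M$, $N_1$ and $N_2$ transforms $N(\lambda)$ by the same congruence and replaces $Z$ by $T^{-1}ZS$. It also replaces $Q_j$ by $S^\top Q_jS$ and $G_j$ by $T^\top G_jT$. We may therefore assume that $G_1,G_2,Q_1,Q_2$ are diagonal.

Suppose that $M[Z]>0$ on $\cS_\rho$, but that \eqref{e:LMI} is infeasible. By Theorem~\ref{t:lift} there are $\bm Z\in\cS^{(d)}$ and $\bm x\neq0$ with $\bm x^\top(M\otimes I_d)[\bm Z]\,\bm x\leq0$. Put
\[
\bm y=\bm Z\bm x,\qquad\bm u=-(M_{21}\otimes I_d)\bm x-(M_{22}\otimes I_d)\bm y,
\]
and split $\bm x,\bm y,\bm u$ into blocks $\bm x_j,\bm y_i,\bm u_i\in\R^d$. Let $\gamma$ be a standard Gaussian vector in $\R^d$. Define random vectors $x,y,u$ by $x_j=\gamma^\top\bm x_j$, $y_i=\gamma^\top\bm y_i$ and $u_i=\gamma^\top\bm u_i$.

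Then $u=-M_{21}x-M_{22}y$, and $w=(x,y)$ satisfies $\E\,w^\top Mw\leq0$. Since $M_{22}\leq0$, expanding around $w$ shows that every matrix $Z$ satisfies
\begin{equation}\label{e:concave}
x^\top M[Z]\,x\leq w^\top Mw-2u^\top(Zx-y).
\end{equation}
We will construct a random $Z\in\cS_\rho$ for which the last term has the right sign on average.

Write $\bm u_i=\sigma_ia_i$ and $\bm x_j=\tau_jb_j$, with $\sigma_i,\tau_j\geq0$ and unit vectors $a_i,b_j$. Let
\[
h:=\max_{\Delta\in\cB}\ \sigma^\top\Delta\tau ,
\]
and let $\Delta^*$ attain the maximum. Choose $\bar Z\in\cS_\theta$. Both $\bm Z$ and $\bar Z\otimes I_d$ are close to each center, in the sense that
\[
\bm Z-\hat Z_j\otimes I_d\in\cB(N_j\otimes I_d),\qquad(\bar Z-\hat Z_j)\otimes I_d\in\theta\,\cB(N_j\otimes I_d).
\]
By the triangle inequality, $\bm\Delta:=(\bm Z-\bar Z\otimes I_d)/(1+\theta)$ lies in $\cB^{(d)}$. Lemma~\ref{l:compress} now yields
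\begin{equation}\label{e:upper}
\E\,u^\top(y-\bar Zx)=(1+\theta)\sum_{i,j}\sigma_i\tau_j\,a_i^\top\bm\Delta_{ij}b_j\leq(1+\theta)h .
\end{equation}

Next, write
\[
|\gamma^\top a_i|=\sqrt{2/\pi}+\sqrt{1-2/\pi}\;\xi_i,\qquad|\gamma^\top b_j|=\sqrt{2/\pi}+\sqrt{1-2/\pi}\;\eta_j .
\]
The random variables $\xi_i$ and $\eta_j$ have mean zero and variance one, so they are unit vectors in a finite-dimensional subspace of $L^2$. By Lemma~\ref{l:compress}, the matrix with entries $\Delta^*_{ij}\,\E\,\xi_i\eta_j$ belongs to $\cB$. As $\cB=-\cB$, we obtain
\begin{equation}\label{e:lower}
\E\sum_{i,j}\Delta^*_{ij}|u_i||x_j|
=\frac2\pi h+\Big(1-\frac2\pi\Big)\sum_{i,j}\sigma_i\tau_j\Delta^*_{ij}\,\E\,\xi_i\eta_j
\geq\Big(\frac4\pi-1\Big)h=\frac h\kappa .
\end{equation}

Let $S_u$ and $S_x$ be the diagonal matrices of the signs of $u$ and $x$, where zero is given the sign $+1$. Define
\[
Z:=\bar Z+(1+\theta)\kappa\,S_u\Delta^*S_x .
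\]
Lemma~\ref{l:compress} with $s=1$ shows that $S_u\Delta^*S_x\in\cB$. Hence $Z\in\cS_\rho$ for every $\gamma$. By \eqref{e:upper} and \eqref{e:lower},
\[
\E\,u^\top(Zx-y)\geq(1+\theta)h-(1+\theta)h=0 .
\]
Taking expectations in \eqref{e:concave} gives $\E\,x^\top M[Z]\,x\leq0$. On the other hand, $x\neq0$ with probability one, and $M[Z]>0$ on $\cS_\rho$. The expectation is therefore positive, which is a contradiction.
\end{proof}

\subsection{Informativity of two experiments}

The cone $\cK$ does not depend on $M$. Consequently, the controller and the Lyapunov matrix can be computed together with the multiplier.

\begin{corollary}\label{c:data}
Let $N_1,N_2$ be given by \eqref{e:data} and satisfy (A1) and (A2). Consider the following LMI in $P\in\Sym^n$, $L\in\R^{m\times n}$ and $\Pi\in\cK$:
\begin{equation}\label{e:synth}
\bbm P&0&0&0\\0&0&0&P\\0&0&0&L\\0&P&L^\top&P\ebm-\bbm\Pi&0\\0&0\ebm>0 .
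\end{equation}
If \eqref{e:synth} is feasible, then the data are informative for quadratic stabilization at level $1$, with $K=LP^{-1}$. Conversely, if the data are informative at level $8.32$, then \eqref{e:synth} is feasible.
\end{corollary}

\begin{proof}
Take the Schur complement with respect to the last diagonal block. This shows that \eqref{e:synth} is equivalent to $P>0$ and $M-\Pi>0$, with $M$ as in \eqref{e:data} and $K=LP^{-1}$. The first claim follows.

For the converse, let $\rho\geq1$ and $Z\in\cS_\rho$. Since $Q_j=N_j[\hat Z_j]\leq\Phi_j$, we have
\[
N_j[Z]\geq(1-\rho^2)Q_j\geq(1-\rho^2)\Phi_j .
\]
Equivalently, $\Phi_j-N_j[Z]\leq\rho^2\Phi_j$, so the system corresponding to $Z$ lies in $\Sigma(\rho)$. Informativity at level $8.32$ therefore gives $M[Z]>0$ on $\cS_{8.32}$, and Theorem~\ref{t:tight} applies with $\theta=1$.
\end{proof}

\begin{remark}
Dissipativity can be treated in the same way. By \eqref{e:ball}, the transposes of the elements of a matrix ellipsoid again form a matrix ellipsoid, and transposition commutes with dilation. If outputs are measured as in \cite{WCRT}, we may thus take $Z=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$.

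For a storage matrix $P\geq0$ and a quadratic supply rate with matrix $S$, the strict dissipation inequality has the form $M[Z]>0$. Here $M$ is affine in $P$ and $M_{22}=\diag(-P,S_{22})$, where $S_{22}$ is the output block of $S$. Theorem~\ref{t:tight} applies whenever $S_{22}\leq0$, which includes passivity and $\ell_2$-gain bounds.
\end{remark}

\subsection{Limits of efficient tests}

It is natural to ask whether the factor in Theorem~\ref{t:tight} can be removed, and whether a third QMI can be added. We formalize both questions by means of the problem $\mathrm{Gap}(k,\rho)$. Its input consists of a rational $M$ with $M_{22}\leq0$ and rational $N_1,\dots,N_k\in\cE$, all with center zero. An algorithm must accept if $M[Z]>0$ on $\bigcap_j\cZ_\rho(N_j)$. It must reject if this inequality fails somewhere on $\bigcap_j\cZ(N_j)$.

We rely on two known hardness results, due to \cite{BRS} and \cite{BBH} respectively.

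\begin{proposition}\label{p:hard}
\leavevmode
\begin{itemize}
\item[(a)] Given a rational $H\geq0$, it is NP-hard to approximate $\max\{\delta^\top H\delta\mid\delta\in[-1,1]^q\}$ within any constant factor smaller than $\pi/2$.
\item[(b)] Assume the exponential time hypothesis. Given rational $a_1,\dots,a_b\in\R^q$, no polynomial-time algorithm approximates $\max_{|x|=1}\sum_i(a_i^\top x)^4$ within any constant factor.
\end{itemize}
\end{proposition}

\begin{theorem}\label{t:hard}
\leavevmode
\begin{itemize}
\item[(a)] Unless $\mathrm P=\mathrm{NP}$, there is no polynomial-time algorithm for $\mathrm{Gap}(2,\rho)$ with $1\leq\rho<\sqrt{\pi/2}$.
\item[(b)] Under the exponential time hypothesis, there is no polynomial-time algorithm for $\mathrm{Gap}(3,\rho)$, for any constant $\rho\geq1$.
\end{itemize}
\end{theorem}

The reason is that two QMIs can force $Z$ to be almost block diagonal, and a third can force the diagonal blocks to be almost equal.

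\begin{proof}
Fix a small rational $\varepsilon\in(0,1)$. For $P>0$ and $H\geq0$ put
\[
\nu:=\max\Big\{\|H^{1/2}ZP^{1/2}\| \;\Big|\; Z\in\textstyle\bigcap_j\cZ(N_j)\Big\}.
\]
With $M=\diag(gP^{-1},-H)$, an algorithm for $\mathrm{Gap}(k,\rho)$ accepts if $g>\rho^2\nu^2$ and rejects if $g\leq\nu^2$. If $H\neq0$, then $|\log\nu|$ is polynomially bounded in the input size. Running the algorithm for polynomially many powers $g$ of $1+\varepsilon$ therefore approximates $\nu^2$ within a factor $(1+\varepsilon)\rho^2$. It remains to encode the two quantities of Proposition~\ref{p:hard} as $\nu^2$, up to a relative error of order $\varepsilon$.

Let $r=qb$, and partition $Z$ into blocks $Z_{ij}\in\R^b$ with $1\leq i,j\leq q$. For $T>0$ in $\Sym^q$ define $N_T:=\diag(T^2,-T^2\otimes I_b)$, so that
\[
\cZ(N_T)=\{Z\mid\|(T\otimes I_b)ZT^{-1}\|\leq1\}.
\]
Let $D=\diag(t,t^2,\dots,t^q)$ for an integer $t>1$, and take $N_1=N_D$ and $N_2=N_{D^{-1}}$. Every $Z\in\cZ(N_1)\cap\cZ(N_2)$ satisfies $|Z_{ij}|\leq t^{-|i-j|}$. Consequently,
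\begin{equation}\label{e:almost}
Z=\diag(Z_{11},\dots,Z_{qq})+E,\qquad|Z_{ii}|\leq1,\qquad\|E\|\leq q/t .
\end{equation}
In both parts $t$ is of polynomial size, so all matrices have polynomial bit length.

(a) Take $b=1$, $P=\one\one^\top+\varepsilon^2I$ and $t\geq q^2/\varepsilon$. Let $\nu_0^2$ be the maximum in Proposition~\ref{p:hard}(a), and note that $\|H^{1/2}\|\leq\nu_0$. We have
\[
\|H^{1/2}ZP^{1/2}\|=\big\|H^{1/2}Z\bbm\one&\varepsilon I\ebm\big\| .
\]
All matrices $\diag(\delta)$ with $\delta\in[-1,1]^q$ lie in both ellipsoids, so $\nu\geq\nu_0$. On the other hand, \eqref{e:almost} gives
\[
\nu\leq\nu_0\big(1+q^{3/2}/t+\varepsilon(1+q/t)\big)\leq(1+3\varepsilon)\nu_0 .
\]
For small $\varepsilon$ we thus approximate $\nu_0^2$ within a factor smaller than $\pi/2$.

(b) Put $J=\one\one^\top/q$ and $N_3=N_T$ with $T=J+t(I-J)$. Define $L\in\R^{q\times qb}$ by $L(x\otimes\delta)=\sum_i\delta_ia_ia_i^\top x$, and take $H=L^\top L$ and $P=I$. Then
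\[
\nu_0:=\max_{|\delta|\leq1}\|L(I_q\otimes\delta)\|=\max_{|\delta|\leq1}\Big\|\sum_i\delta_ia_ia_i^\top\Big\|=\max_{|x|=1}\Big(\sum_i(a_i^\top x)^4\Big)^{1/2}.
\]
The Frobenius norm of $L$ gives $\|L\|^2\leq\sum_i|a_i|^4\leq b\,\nu_0^2$. Each $I_q\otimes\delta$ with $|\delta|\leq1$ lies in all three ellipsoids, so $\nu\geq\nu_0$.

Conversely, let $Z$ lie in all three ellipsoids, and let $\bar\delta$ be the mean of the blocks $Z_{ii}$. Then $|\bar\delta|\leq1$. Since $T^{-1}\one=\one$ and $(I-J)T=t(I-J)$, the third QMI implies
\[
\big|((I-J)\otimes I_b)Z\one\big|\leq\sqrt q/t .
\]
Together with \eqref{e:almost} this gives $|Z_{ii}-\bar\delta|\leq2q^{3/2}/t$ for all $i$, and hence $\|Z-I_q\otimes\bar\delta\|\leq3q^{3/2}/t$. For $t\geq3bq^2/\varepsilon$ we conclude that $\nu\leq(1+\varepsilon)\nu_0$. So $\nu_0^2$ is approximated within a constant factor, contrary to Proposition~\ref{p:hard}(b).
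\end{proof}

\section{Conclusions}

We have determined how far the matrix S-lemma extends beyond a single constraint. For one QMI, a scalar multiplier is lossless. For two QMIs, scalar multipliers can be arbitrarily conservative, and the missing inequalities are the ones obtained by averaging the dual QMIs. They give an exact condition, as well as a small LMI that is lossless for operator-valued uncertainty and tight up to a universal constant for constant matrices. For three QMIs, no efficient test with a bounded loss exists, unless the exponential time hypothesis fails.

Two points remain open. We have not found the best constant: for concentric ellipsoids, the best factor that an efficient test can achieve lies between $\sqrt{\pi/2}$ (if $\mathrm P\neq\mathrm{NP}$) and $\pi/(4-\pi)$. In addition, Assumption (A1) requires each of the two sets to be bounded. It would be useful to cover experiments that are sufficiently exciting only when taken together.

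\begin{thebibliography}{99}\small
\bibitem{Yak} V.~A. Yakubovich, ``S-procedure in nonlinear control theory,'' \emph{Vestnik Leningrad Univ. Math.}, vol.~4, pp.~73--93, 1977.
\bibitem{FY} A.~L. Fradkov and V.~A. Yakubovich, ``The S-procedure and duality relations in nonconvex problems of quadratic programming,'' \emph{Vestnik Leningrad Univ. Math.}, vol.~6, pp.~101--109, 1979.
\bibitem{Pol} B.~T. Polyak, ``Convexity of quadratic transformations and its use in control and optimization,'' \emph{J. Optim. Theory Appl.}, vol.~99, pp.~553--583, 1998.
\bibitem{Bie} D.~Bienstock, ``A note on polynomial solvability of the CDT problem,'' \emph{SIAM J. Optim.}, vol.~26, pp.~488--498, 2016.
\bibitem{WCM} H.~J. van Waarde, M.~K. Camlibel, and M.~Mesbahi, ``From noisy data to feedback controllers: Nonconservative design via a matrix S-lemma,'' \emph{IEEE Trans. Autom. Control}, vol.~67, pp.~162--175, 2022.
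\bibitem{WCET} H.~J. van Waarde, M.~K. Camlibel, J.~Eising, and H.~L. Trentelman, ``Quadratic matrix inequalities with applications to data-based control,'' \emph{SIAM J. Control Optim.}, vol.~61, pp.~2251--2281, 2023.
\bibitem{WCRT} H.~J. van Waarde, M.~K. Camlibel, P.~Rapisarda, and H.~L. Trentelman, ``Data-driven dissipativity analysis: Application of the matrix S-lemma,'' \emph{IEEE Control Syst. Mag.}, vol.~42, no.~3, pp.~140--149, 2022.
\bibitem{KS} T.~Kaminaga and H.~Sasahara, ``Data informativity under data perturbation,'' arXiv:2505.01641, 2025.
\bibitem{HCW} H.~Huang, M.~K. Camlibel, and H.~J. van Waarde, ``A new noise model for data-driven control: Generalized Frobenius norm bounds,'' arXiv:2606.28557, 2026.
\bibitem{BSA} J.~Berberich, C.~W. Scherer, and F.~Allg\"ower, ``Combining prior knowledge and data for robust controller design,'' \emph{IEEE Trans. Autom. Control}, vol.~68, pp.~4618--4633, 2023.
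\bibitem{BDT} A.~Bisoffi, C.~De Persis, and P.~Tesi, ``Trade-offs in learning controllers from noisy data,'' \emph{Syst. Control Lett.}, vol.~154, 104985, 2021.
\bibitem{BN} A.~Ben-Tal and A.~Nemirovski, ``On tractable approximations of uncertain linear matrix inequalities affected by interval uncertainty,'' \emph{SIAM J. Optim.}, vol.~12, pp.~811--833, 2002.
\bibitem{HKM} J.~W. Helton, I.~Klep, and S.~McCullough, ``The matricial relaxation of a linear matrix inequality,'' \emph{Math. Program.}, vol.~138, pp.~401--445, 2013.
\bibitem{BNR} A.~Ben-Tal, A.~Nemirovski, and C.~Roos, ``Extended matrix cube theorems with applications to $\mu$-theory in control,'' \emph{Math. Oper. Res.}, vol.~28, pp.~497--523, 2003.
\bibitem{Ame} Y.~Ameur, ``The Calder\'on problem for Hilbert couples,'' \emph{Ark. Mat.}, vol.~41, pp.~203--231, 2003.
\bibitem{SW} C.~W. Scherer and S.~Weiland, \emph{Linear Matrix Inequalities in Control}, lecture notes, Dutch Institute of Systems and Control.
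\bibitem{Dou} R.~G. Douglas, ``On majorization, factorization, and range inclusion of operators on Hilbert space,'' \emph{Proc. Amer. Math. Soc.}, vol.~17, pp.~413--415, 1966.
\bibitem{KA} F.~Kubo and T.~Ando, ``Means of positive linear operators,'' \emph{Math. Ann.}, vol.~246, pp.~205--224, 1980.
\bibitem{Don} W.~F. Donoghue, ``The interpolation of quadratic norms,'' \emph{Acta Math.}, vol.~118, pp.~251--270, 1967.
\bibitem{KN} M.~G. Krein and A.~A. Nudel'man, \emph{The Markov Moment Problem and Extremal Problems}. American Mathematical Society, 1977.
\bibitem{Rie} R.~E. Rietz, ``A proof of the Grothendieck inequality,'' \emph{Israel J. Math.}, vol.~19, pp.~271--276, 1974.
\bibitem{AN} N.~Alon and A.~Naor, ``Approximating the cut-norm via Grothendieck's inequality,'' \emph{SIAM J. Comput.}, vol.~35, pp.~787--803, 2006.
\bibitem{BRS} J.~Bri\"et, O.~Regev, and R.~Saket, ``Tight hardness of the non-commutative Grothendieck problem,'' \emph{Theory Comput.}, vol.~13, no.~15, 2017.
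\bibitem{BBH} B.~Barak, F.~G.~S.~L. Brand\~ao, A.~W. Harrow, J.~Kelner, D.~Steurer, and Y.~Zhou, ``Hypercontractivity, sum-of-squares proofs, and their applications,'' in \emph{Proc. 44th ACM Symp. Theory of Computing}, 2012, pp.~307--326.
\bibitem{LR} P.~Lancaster and L.~Rodman, ``Canonical forms for Hermitian matrix pairs under strict equivalence and congruence,'' \emph{SIAM Rev.}, vol.~47, pp.~407--443, 2005.
\bibitem{LS} C.-K. Li and N.-S. Sze, ``Canonical forms, higher rank numerical ranges, totally isotropic subspaces, and matrix equations,'' \emph{Proc. Amer. Math. Soc.}, vol.~136, pp.~3013--3023, 2008.
\end{thebibliography}

\section*{Sidebar: A common positive subspace}

The following lemma is used in the proof of Theorem~\ref{t:exact}. It belongs to the classical theory of symmetric pencils \cite{LR}, and results of the same type occur in the study of higher rank numerical ranges \cite{LS}. We give a direct proof over the real numbers.

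\begin{lemma}\label{l:common}
Let $\Psi_1,\Psi_2\in\Sym^d$ be such that $(1-\lambda)\Psi_1+\lambda\Psi_2$ is nonsingular for all $\lambda\in[0,1]$. If $\Psi_1$ has $k$ positive eigenvalues, then some $k$-dimensional subspace is positive for both $\Psi_1$ and $\Psi_2$.
\end{lemma}

\begin{proof}
The hypotheses, including the value of $k$, are preserved under small perturbations. The discriminant of $z\mapsto\det(\Psi_2-z\Psi_1)$ is a polynomial in the entries of the pair. Diagonal pairs show that it is not identically zero, so it is nonzero on a dense set. Hence there are $\Psi_1'<\Psi_1$ and $\Psi_2'<\Psi_2$ that satisfy the hypotheses and have nonzero discriminant. A subspace that is positive for $\Psi_j'$ is also positive for $\Psi_j$. We may therefore assume that $\Psi_1^{-1}\Psi_2$ has $d$ distinct eigenvalues.

No eigenvalue $z$ lies in $(-\infty,0]$, since otherwise the pencil would be singular at $\lambda=1/(1-z)$. If $v$ and $v'$ are complex eigenvectors for different eigenvalues, then symmetry gives $v^\top\Psi_1v'=v^\top\Psi_2v'=0$. As $\Psi_1$ is nonsingular, it follows that $v^\top\Psi_1v\neq0$. Thus $\R^d$ is a direct sum of lines and planes that are mutually orthogonal for both forms. There is one line for each real eigenvalue and one plane for each conjugate pair.

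On a line we have $v^\top\Psi_2v=z\,v^\top\Psi_1v$ with $z>0$, so the two forms have the same sign.

On a plane, write $z=|z|e^{i\varphi}$ with $|\varphi|<\pi$, and put $a=v^\top\Psi_1v$. The real vectors $w=\zeta v+\bar\zeta\bar v$, $\zeta\in\mathbb C$, satisfy
\[
w^\top\Psi_1w=2\operatorname{Re}(a\zeta^2),\qquad w^\top\Psi_2w=2\operatorname{Re}(za\zeta^2).
\]
So $\Psi_1$ has exactly one positive eigenvalue on the plane. If we choose $\zeta$ with $a\zeta^2=e^{-i\varphi/2}$, then both values are positive.

Select such a vector from each plane, and a nonzero vector from each line on which $\Psi_1$ is positive. These $k$ vectors span the required subspace.
\end{proof}

\section*{Sidebar: When do two matrix ellipsoids overlap?}

Lemma~\ref{l:common} also reduces Assumption (A2) to an eigenvalue computation.

\begin{corollary}
Let $N_1,N_2\in\cE$. Then (A2) holds if and only if $N_1^{-1}N_2$ has no negative real eigenvalue.
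\end{corollary}

\begin{proof}
The eigenvalue condition says that $(1-\lambda)N_1+\lambda N_2$ is nonsingular for all $\lambda\in[0,1]$. If (A2) holds, then $\cG(Z_0)$ is positive and $\cV_0$ is negative for each of these matrices, so they are nonsingular.

Conversely, if they are nonsingular, then Lemma~\ref{l:common} gives a $q$-dimensional subspace that is positive for $N_1$ and $N_2$. It meets $\cV_0$ only in zero. It is therefore the graph of a matrix $Z_0$, and this matrix satisfies (A2).
\end{proof}

\section*{Article summary}

The matrix S-lemma gives exact data-based tests when the unknown system satisfies one quadratic matrix inequality. Two experiments, or one experiment and a prior bound, lead to two such inequalities, and the usual multiplier test can then be arbitrarily conservative. This article derives the missing inequalities by dualization and proves that they form a complete family. They lead to a small linear matrix inequality that produces a stabilizing controller whenever the data would remain informative under noise $8.32$ times as large. Under standard complexity assumptions, some such factor is unavoidable for two inequalities, and no constant factor is achievable for three.

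\end{document}
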